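\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zl}{\ZZ[\frac{1}{\ell}]}
\newcommand{\Tr}{\operatorname{Tr}_\ell}
\newcommand{\D}{\mathcal D_\ell}
\newcommand{\wt}{\mathcal S_\ell}
\newcommand{\lnew}{{\ell\text{-}\mathrm{new}}}
\newcommand{\unew}{{U_\ell\text{-}\mathrm{new}}}
\newcommand{\tnew}{{\mathrm{Tr}_\ell\text{-}\mathrm{new}}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\begin{document}
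\parskip=6pt
\parindent=0pt

\title[Newforms mod $p$ without eigenforms]{Newforms mod $p$ without eigenforms\\
{\scriptsize a short proof of a theorem of Deo and Medvedovsky}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deo and Medvedovsky gave two algebraic definitions of $\ell$-new cuspforms for $\Gamma_0(N\ell)$, one through $U_\ell$ and one through the trace to level $N$. They proved that the two agree over every $\Zl$-domain, and recover the classical notion in characteristic zero. We deduce their theorem from two ways of expanding a difference of squares. The proof works over every $\Zl$-algebra. It uses no eigenforms, no splitting into old and new parts, and no bound on Hecke eigenvalues.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

This note revisits the theorem on which Deo and Medvedovsky base their definition of newforms modulo $p$ \cite{DM}. We have two aims:
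\begin{enumerate}
\item Show that their two notions of $\ell$-newness agree, by a direct computation over the given coefficient ring.
\item Match both with the classical notion without appealing to Deligne's bound.
\end{enumerate}
Throughout, $N \geq 1$ is an integer, $\ell$ is a prime not dividing $N$, and all rings are commutative. (Our level $N\ell$ is called $N$ in the overview of \cite{DM}.)

\subsection{Two notions of $\ell$-newness}
Over $\CC$, a cuspform of level $N\ell$ is \emph{$\ell$-new} if it is orthogonal to the forms that come from level $N$ \cite{AL}. Orthogonality has no meaning modulo $p$. For a $\Zl$-algebra $B$, Deo and Medvedovsky therefore consider two substitutes inside the module $S_k(N\ell,B)$ of weight-$k$ cuspforms:
\[
S_k(N\ell,B)^\unew := \ker\big(U_\ell^2-\ell^{k-2}\big),
\qquad
S_k(N\ell,B)^\tnew := \ker \Tr \,\cap\, \ker \Tr w_\ell .
\]
Here $w_\ell$ denotes the Atkin-Lehner involution and $\Tr$ the trace to level $N$.

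\begin{thmA}[see Theorem \ref{main}, Corollary \ref{charzero}]\label{A}
Let $B$ be any $\Zl$-algebra. Then
\[ S_k(N\ell,B)^\unew = S_k(N\ell,B)^\tnew. \]
If $B$ has no $\ZZ$-torsion, for instance if $B \subset \CC$, then this module is $S_k(N\ell,B)^\lnew$.
\end{thmA}

For domains $B$ this is \cite[Theorem A]{DM}. The same proof gives the version for all weights at once, \cite[Theorem 1]{DM}: see Theorem \ref{allweights}.

\subsection{The argument, and earlier work}
In \cite{DM}, a mod-$p$ form is lifted to characteristic zero and written as $p^{-b}(f^{\rm new}+f^{\rm old})$. The new part is treated by the Atkin-Lehner theory of eigenforms. For the old part, one determines the module of integral oldforms and then computes both kernels on it modulo $p^{b+1}$ in terms of $T_\ell$. The comparison with the classical notion goes eigenspace by eigenspace and invokes Deligne's bound. Johnston's thesis \cite{J} gives a detailed account of these methods and considers forms with character.

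We replace these steps by one observation. Put $u = \ell U_\ell$ and $W = \ell^{k/2}w_\ell$. Then $u+W = \Tr W$ takes values in level $N$, and
\[ u^2 - W^2 = (u+W)\,u - W\,(u+W). \]
So if $u^2-W^2$ kills $f$, then both $\Tr Wf$ and its image under $W$ have level $N$. A look at $q$-expansions shows that only the zero cuspform behaves in this way.

We have not found this argument in the literature, but its ingredients are known. That $u+W$ lowers the level is due to Atkin and Lehner \cite[Lemma 7]{AL}, and the trace formulation is Serre's \cite[\S3.1]{Se}; Ribet uses the same fact on Jacobians \cite[\S3]{Ri}. The $q$-expansion step is the cuspidal case of \cite[Proposition 5.1]{DM}, and our proof of it is a variant of theirs. The easier inclusion in Theorem \ref{main} is a standard computation, which appears for Drinfeld forms in \cite[Proposition 2.11]{BV}. The description of complex newforms by traces goes back to Serre \cite[\S3.1]{Se} and Li \cite{Li}; see also \cite[Theorem 1]{BP}. We prove all of these below. Beyond textbook facts, Theorem \ref{A} relies only on the integrality of $w_\ell$, which is already needed to state it.

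{\bf Wayfinding:} Sections \ref{setup} and \ref{operators} recall the spaces and operators. Theorem \ref{A} is proved in sections \ref{old} and \ref{new}. Section \ref{variants}, which is not needed for Theorem \ref{A}, treats all weights at once and noncuspidal forms.

\section{Notation and setup}\label{setup}

Let $k\ge0$ be even; there are no nonzero forms of odd weight. For $L \geq 1$, we identify the space $S_k(L,\CC)$ of weight-$k$ cuspforms for $\Gamma_0(L)$ with its image in $q\CC[[q]]$. Set
\[ S_k(L,\ZZ) := S_k(L,\CC)\cap\ZZ[[q]] \quad\text{and}\quad S_k(L,B) := S_k(L,\ZZ)\otimes_\ZZ B \]
for any ring $B$. By the $q$-expansion principle \cite[\S12.3]{DI}, the module $S_k(L,B)$ embeds in $qB[[q]]$, with image $S_k(L,\CC)\cap B[[q]]$ if $B \subset \CC$. The modules $M_k(L,B) \subset B[[q]]$ of all modular forms are defined in the same way.

For $\gamma = \mat abcd \in \mathrm{GL}_2(\QQ)^+$, put $(f|\gamma)(z) := (\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z)$. This is a right action in which scalar matrices act trivially. As usual, $U_\ell\big(\sum a_nq^n\big) := \sum a_{\ell n}q^n$. Following \cite{DM}, we write $\wt$ for multiplication by $\ell^k$ in weight $k$.

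\section{The Atkin-Lehner operator and the trace}\label{operators}

\subsection{The Atkin-Lehner operator at $\ell$}
Choose integers $a,b$ with $\ell b-aN=1$, and set
\[ \sigma := \begin{pmatrix}1&a\\N&\ell b\end{pmatrix}\in\Gamma_0(N), \qquad \gamma_\ell := \sigma\begin{pmatrix}\ell&0\\0&1\end{pmatrix}. \]
The matrix $\gamma_\ell$ normalizes $\Gamma_0(N\ell)$, and $\gamma_\ell^2\in\ell\,\Gamma_0(N\ell)$. Hence $w_\ell f := f|\gamma_\ell$ is an involution of $S_k(N\ell,\CC)$. We use the normalization $W_\ell := \ell^{k/2}w_\ell$ of \cite{DM}. Since $\sigma$ fixes forms of level $N$,
\begin{equation}\label{W}
W_\ell^2 = \wt, \qquad\text{and}\qquad W_\ell\, g = (\wt g)(q^\ell) \quad\text{for $g$ of level $N$.}
\end{equation}

\subsection{The trace to level $N$}
The map $\Tr : S_k(N\ell,\CC)\to S_k(N,\CC)$ sends $f$ to the sum of the $f|\gamma$ over $\gamma\in\Gamma_0(N\ell)\backslash\Gamma_0(N)$. A coset is determined by its bottom row, viewed in $\mathbb P^1(\FF_\ell)$. So we may take as representatives the identity and the matrices
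\[ \sigma\mat1j01 = \ell^{-1}\gamma_\ell\mat1j0\ell, \qquad 0\le j<\ell, \]
whose bottom rows are $(1:j)$. The $j^{\rm th}$ of these sends $W_\ell f$ to $\ell^{k/2}f|\mat1j0\ell = f\big(\frac{z+j}{\ell}\big)$. Summing gives
\begin{equation}\label{Tr}
\Tr W_\ell = \ell U_\ell + W_\ell .
\end{equation}

\subsection{Other coefficient rings}
If a form in $M_k(N\ell,\CC)$ has $q$-expansion in $\Zl[[q]]$, then so does its image under $w_\ell$ \cite[Theorem A.1]{Co}. Thus $W_\ell$ is an automorphism of $S_k(N\ell,\Zl)$, and by \eqref{Tr} the trace carries this module into $S_k(N,\Zl)$. Extension of scalars now defines
\[ W_\ell : S_k(N\ell,B)\to S_k(N\ell,B) \quad\text{and}\quad \Tr : S_k(N\ell,B)\to S_k(N,B) \]
for every $\Zl$-algebra $B$, and \eqref{W} and \eqref{Tr} remain true.

\section{The space of $\ell$-old forms}\label{old}

The forms of level $N$ sit inside level $N\ell$ in two ways, and the two copies do not meet.

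\begin{lemma}[cf.\ {\cite[Proposition 5.1]{DM}}]\label{disjoint}
If $B$ is a $\Zl$-algebra, then
\[ S_k(N,B)\cap W_\ell\, S_k(N,B)=0. \]
\end{lemma}

\begin{proof}
Call the intersection $I$. By \eqref{W}, it is stable under $W_\ell$, and every $h\in I$ satisfies $h = (W_\ell h)(q^\ell)$. If $I \neq 0$, choose a nonzero $h\in I$ whose order of vanishing $n$ at $q=0$ is minimal. As $h$ is cuspidal, $n\ge1$. But then $W_\ell h\in I$ vanishes to order $n/\ell<n$, a contradiction.
\end{proof}

\section{The space of $\ell$-new forms}\label{new}

\subsection{The analytic notion}
By definition, $S_k(N\ell,\CC)^\lnew$ is the orthogonal complement of $S_k(N,\CC)+w_\ell S_k(N,\CC)$ for the Petersson inner product. Its intersection with $\ZZ[[q]]$ is $S_k(N\ell,\ZZ)^\lnew$, and for a ring $B$ without $\ZZ$-torsion one sets $S_k(N\ell,B)^\lnew := S_k(N\ell,\ZZ)^\lnew\otimes_\ZZ B$.

\begin{prop}[Serre, Li]\label{petersson}
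$S_k(N\ell,\CC)^\lnew = S_k(N\ell,\CC)^\tnew$.
\end{prop}

\begin{proof}
Normalize the inner product by the volume of the modular curve. It is then independent of the congruence subgroup used to compute it, and $\langle f|\gamma,\, g|\gamma\rangle = \langle f,g\rangle$ for all $\gamma\in\mathrm{GL}_2(\QQ)^+$. For $f\in S_k(N\ell,\CC)$ and $g\in S_k(N,\CC)$, the invariance of $g$ under $\Gamma_0(N)$ gives
\[ \langle\Tr f,\,g\rangle = (\ell+1)\langle f,\,g\rangle, \qquad\text{and hence}\qquad \langle\Tr w_\ell f,\,g\rangle = (\ell+1)\langle f,\,w_\ell g\rangle. \]
Both traces lie in $S_k(N,\CC)$, where the inner product is definite. So they both vanish exactly when $f$ is orthogonal to every $g$ and every $w_\ell g$.
\end{proof}

\subsection{The two algebraic notions}
Let $\D := \ell^2U_\ell^2-\wt = \ell^2(U_\ell^2-\ell^{k-2})$. Its kernel is the module of $U_\ell$-new forms.

\begin{thm}\label{main}
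Let $B$ be a $\Zl$-algebra. On $S_k(N\ell,B)$ we have
\[ \ker\D = \ker\Tr\,\cap\,\ker\Tr W_\ell. \]
\end{thm}

\begin{proof}
Write $u=\ell U_\ell$ and $W=W_\ell$, so that $\D=u^2-W^2$. Whether or not $u$ and $W$ commute,
\[ u^2-W^2 \;=\; u(u+W)-(u+W)W \;=\; (u+W)u-W(u+W). \]
Substitute $u+W=\Tr W$ from \eqref{Tr}. For every $f\in S_k(N\ell,B)$ we obtain
\begin{align}
\D f &= u(\Tr Wf)-\wt(\Tr f), \label{first}\\
\D f &= \Tr(Wuf)-W(\Tr Wf). \label{second}
\end{align}
If $\Tr f=\Tr Wf=0$, then $\D f=0$ by \eqref{first}.

Conversely, suppose that $\D f=0$. By \eqref{second}, the form $W(\Tr Wf)=\Tr(Wuf)$ lies in both $WS_k(N,B)$ and $S_k(N,B)$. It is zero by Lemma \ref{disjoint}, so $\Tr Wf=0$. Since $\wt$ is invertible, \eqref{first} now gives $\Tr f=0$.
\end{proof}

\begin{cor}\label{charzero}
If $B$ is a ring without $\ZZ$-torsion, then $S_k(N\ell,B)^\lnew$ is the kernel of $\D$ on $S_k(N\ell,B)$.
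\end{cor}

\begin{proof}
For $B=\CC$, combine Proposition \ref{petersson} with Theorem \ref{main}. The operator $\D$ preserves integral $q$-expansions, so intersecting with $\ZZ[[q]]$ gives the case $B=\ZZ$. In general $B$ is flat over $\ZZ$, and kernels commute with flat base change.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Two variants}\label{variants}

\subsection{All weights at once}
Let $B$ be a $\Zl$-domain, and put $S(L,B) := \sum_k S_k(L,B)\subset B[[q]]$. The operators $W_\ell$ in the various weights fit together to an operator on $S(N\ell,B)$ \cite[Proposition 3.1]{DM}. The next theorem cannot be stated without this fact, so we recall the reason.

Given forms $f_k\in S_k(N\ell,B)$ with $\sum f_k=0$, we must see that $\sum W_\ell f_k=0$. In characteristic zero, different weights are linearly independent, so every $f_k$ is zero. In characteristic $p$, the theorem of Serre, Swinnerton-Dyer and Katz says that $S(L,B)$ is the direct sum of the submodules $\sum_{k\equiv i}S_k(L,B)$ for $i\in\ZZ/(p-1)\ZZ$; see \cite[\S4]{Gr}.\footnote{It is enough to know this for $B=\FF_p$, and it is vacuous for $p\le3$. For $p \geq 5$ it is usually stated with $p\nmid L$. The case $p\mid L$ follows by induction, since each $f\in S_k(L,\ZZ)$ is congruent modulo $p$ to a cuspform of level $L/p$ whose weight is $k$ modulo $p-1$. If $p^2\mid L$, take $U_p(f^p)$ \cite[Lemma 7]{AL}. Otherwise, as in \cite[\S3.2]{Se}, let $G=E_{p-1}-W_pE_{p-1}$, so that $G\equiv1 \bmod p$ and $W_pG\equiv0 \bmod p^p$. Then take $\operatorname{Tr}_p(fG^m)=fG^m+p^{1-k-m(p-1)}U_pW_p(fG^m)$ with $m$ large.}
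So we may assume that all the weights $k$ lie in one class modulo $p-1$. Take a large $K$ in that class, and level-one forms $A_k\equiv1 \bmod p$ of weight $K-k$: powers of the Eisenstein series $E_{p-1}$ if $p\ge5$, and monomials in $E_4$ and $E_6$ if $p\le3$. Since $W_\ell$ is multiplicative, in $B[[q]]$ we have
\[ W_\ell(A_kf_k)=\ell^{K-k}A_k(q^\ell)\,W_\ell f_k=W_\ell f_k. \]
Applying $W_\ell$ to the relation $\sum A_kf_k=0$, which holds in the single weight $K$, gives the claim.

Now $\wt=W_\ell^2$ acts by a unit on each direct summand above. Hence $W_\ell$ is invertible on $S(N\ell,B)$, and $\D$ and $\Tr=(\ell U_\ell+W_\ell)W_\ell^{-1}$ are defined there too.

\begin{thm}\label{allweights}
Let $B$ be a $\Zl$-domain. On $S(N\ell,B)$ we have $\ker\D=\ker\Tr\,\cap\,\ker\Tr W_\ell$.
\end{thm}

\begin{proof}
By linearity, \eqref{W} and \eqref{Tr} still hold, $\Tr$ lands in $S(N,B)$, and $\wt$ preserves $S(N,B)$ and commutes with $\Tr$. The proofs of Lemma \ref{disjoint} and Theorem \ref{main} therefore apply word for word, with $S$ in place of $S_k$.
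\end{proof}

\subsection{Noncuspidal forms in characteristic zero}
Let $B$ be a $\Zl$-domain of characteristic zero. Section \ref{operators} applies equally to $M_k$. So does Lemma \ref{disjoint} when $k>0$: a nonzero form then has a nonconstant $q$-expansion, and we can let $n$ be the least \emph{positive} index of a nonzero coefficient. Thus Theorem \ref{main} holds on $M_k(N\ell,B)$ for $k>0$. It holds for $k=0$ as well, since there $\D=\ell^2-1$ and $\Tr=\ell+1$ are both injective.

For $k\ge4$ the common kernel is still $S_k(N\ell,B)^\lnew$. Indeed, as in \cite[\S6.1]{DM}, the Eisenstein subspace over $\CC$ is spanned by pairs $E$, $E(q^\ell)$, with $E$ an Eisenstein eigenform of level $N$. On the span of such a pair the eigenvalues of $U_\ell$ have absolute values $1$ and $\ell^{k-1}$, so $\D$ is invertible there.

Weight $2$ is an exception. If $N>1$ and $g=E_2-NE_2(q^N)$, then $T_\ell g=(\ell+1)g$. The nonzero $\ell$-old form $g-\ell g(q^\ell)$ is therefore fixed by $U_\ell$ and killed by $\D$. So on $M_2(N\ell,\CC)$ the two algebraic notions agree, but they need not give a complement to the $\ell$-old forms.

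\end{document}
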